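\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bfx{{\bf x}}
\def\bxi{{\boldsymbol\xi}}
\def\sA{{\sf A}}
\def\sB{{\sf B}}
\def\sH{{\sf H}}
\def\sU{{\sf U}}
\def\sV{{\sf V}}
\def\sW{{\sf W}}
\def\sX{{\sf X}}
\def\sY{{\sf Y}}
\def\sZ{{\sf Z}}
\def\Card{{\rm Card}}

\begin{document}

\title[On the $b$-ary expansions of one or several real numbers]
{On the $b$-ary expansions of one or several real numbers whose exponent of approximation is close to its minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b,d\ge2$ be integers. Let $1,\xi_1,\ldots,\xi_d$ be real numbers, linearly independent over the rationals, and let $\lambda$ be the exponent of simultaneous rational approximation to $\xi_1,\ldots,\xi_d$. We prove that their joint $b$-ary expansion contains at least $(1/\lambda+d/20-o(1))n$ distinct blocks of length $n$, and that the term $d/20$ has the right order of magnitude. This extends a theorem of Bugeaud and Kim to every dimension. For a single real number, we show that the number of blocks of length $n$, divided by $n$, has upper limit at least $4/3$ as soon as the irrationality exponent is less than $7/3$. Bugeaud, Kaneko and Kim had obtained this bound for the exponent $2$.
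\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A long repetition near the beginning of the sequence of digits of a real number yields a good rational approximation to it. Real numbers, or vectors, with no very good rational approximations should therefore have many different blocks of digits. We measure the quality of approximation as follows.

\begin{definition}
For $\bxi=(\xi_1,\ldots,\xi_d)$ in $\mathbb R^d$, let $\lambda(\bxi)$ be the supremum of the real numbers $\lambda$ for which
$$
\|q\bxi\|:=\max_{1\le i\le d}\,\min_{p\in\mathbb Z}|q\xi_i-p|\le q^{-\lambda}
$$
holds for infinitely many positive integers $q$. For $d=1$ and $\xi$ irrational, $\mu(\xi)=1+\lambda(\xi)$ is the irrationality exponent of $\xi$.
\end{definition}

Dirichlet's theorem gives $\lambda(\bxi)\ge1/d$. Equality holds for almost every vector and, for example, for $({\rm e},{\rm e}^2,\ldots,{\rm e}^d)$; see \cite{Bu04}. It implies that $1,\xi_1,\ldots,\xi_d$ are linearly independent over $\mathbb Q$.

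We fix an integer $b\ge2$. The $b$-ary expansion of $\bxi$ is the infinite word $\bfx=x_1x_2\ldots$ over $\{0,\ldots,b-1\}^d$ given by
$$
x_j=\lfloor b^j\bxi\rfloor-b\lfloor b^{j-1}\bxi\rfloor,\quad j\ge1,
$$
where integer parts are taken in each coordinate. We write $p(n,\bxi,b)$, or $p(n)$, for the number of distinct factors of length $n$ of $\bfx$.

Consider first the case $d=1$. Ferenczi and Mauduit \cite{FeMa97} proved that a number with $p(n)=n+1$ for all $n$ is transcendental, and Adamczewski \cite{Ad10} observed that its irrationality exponent exceeds $2$. Bugeaud and Kim \cite{BuKim17} made this quantitative, and later refined their estimates as follows \cite{BuKim25}.

\begin{theorem}[Bugeaud and Kim, 2025]\label{BK}
Every irrational real number $\xi$ of finite irrationality exponent $\mu$ satisfies, with $\rho=\mu/(\mu-1)$,
\begin{equation}\label{BKinf}
\liminf_{n\to+\infty}\frac{p(n,\xi,b)}{n}\ge\frac1{\mu-1}+\frac1{\rho^3-\rho+1}
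\end{equation}
and
\begin{equation}\label{BKsup}
\limsup_{n\to+\infty}\frac{p(n,\xi,b)}{n}\ge\frac{\mu+\sqrt{4(\mu-1)^3+\mu^2}}{2\mu(\mu-1)}.
\end{equation}
\end{theorem}

For $\mu=2$ these bounds are $8/7$ and $1.207\ldots$, and the second one exceeds $1$ for $\mu<2.324\ldots$ It was improved for $\mu$ near $2$ in \cite{BKK25}.

\begin{theorem}[Bugeaud, Kaneko and Kim, 2025]\label{BKK}
If $\xi$ is irrational and the upper limit $\beta$ of $p(n,\xi,b)/n$ is less than $4/3$, then
$$
\mu(\xi)\ge2+\frac{4-3\beta}{\beta(9-4\beta)}.
$$
\end{theorem}

The resulting lower bound for $\beta$ decreases from $4/3$ at $\mu=2$ to $1$ at $\mu=2.2$.

We strengthen Theorem \ref{BK} in two directions. The first is the passage to an arbitrary dimension. For a real number $\kappa>0$ and an integer $d\ge2$, put
$$
\sigma(\kappa)=\sum_{i\ge0}\max\Bigl\{0,\,2\Bigl(\frac{\kappa}{\kappa+1}\Bigr)^i-1\Bigr\},
\qquad
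c_d=\max_{r\in\mathbb Z}\frac{r\,(d+1-\sigma(d)-r)}{2(d+1)}.
$$

\begin{theorem}\label{main}
Let $d\ge2$ and let $1,\xi_1,\ldots,\xi_d$ be real numbers, linearly independent over $\mathbb Q$. Then $\bxi=(\xi_1,\ldots,\xi_d)$ satisfies
\begin{equation}\label{maineq}
\liminf_{n\to+\infty}\frac{p(n,\bxi,b)}{n}\ge\frac1{\lambda(\bxi)}+c_d .
\end{equation}
We have $c_2=1/9$, $c_3=11/64$, $c_d\ge d/20$ for every $d\ge2$, and $c_d/d$ tends to $(\log2)^2/8=0.060\ldots$ In particular, if $\lambda(\bxi)=1/d$, then
$$
\liminf_{n\to+\infty}\frac{p(n,\bxi,b)}{n}\ge\frac{21}{20}\,d .
$$
\end{theorem}

There are two easy lower bounds for the left hand side of \eqref{maineq}. The box principle gives $1/\lambda(\bxi)$, and linear independence alone gives $d$ (see Lemma \ref{rank}). The value $d$ is attained by $\sum_{j\ge1}b^{-j!}e_{j \bmod d}$, where the $e_i$ form the canonical basis, so a Diophantine assumption is needed to exceed it.

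The combinatorial inequalities of \cite{BuKim25} hold over any alphabet, and thus apply to vectors. For $\lambda(\bxi)=1/d$ they give $d+1/((d+1)^3-d)$ for the lower limit, and less than $d+1/(d+1)^2$ for the upper limit. These gains over $d$ tend to $0$, whereas ours grows linearly with $d$. Linear growth is best possible, even for the upper limit.

\begin{theorem}\label{example}
For every $d\ge2$ there exists $\bxi$ in $\mathbb R^d$ with $\lambda(\bxi)=1/d$ and
$$
\limsup_{n\to+\infty}\frac{p(n,\bxi,b)}{n}\le7d .
$$
\end{theorem}

Our second improvement concerns a single real number. The constant $4/3$, obtained in \cite{BKK25} for $\mu=2$, is valid on an interval which contains the whole range where \eqref{BKsup} is non-trivial.

\begin{theorem}\label{dimone}
Every irrational real number $\xi$ with $\mu(\xi)<7/3$ satisfies
$$
\limsup_{n\to+\infty}\frac{p(n,\xi,b)}{n}\ge\frac43 .
$$
\end{theorem}

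The proof of Theorem \ref{main} rests on two lemmas, established in Section \ref{sec:2}. The first compares the number of repetitions inside a factor with the dimension of the space spanned by the rational approximations they produce. The second shows that two long copies of early parts of the word cannot overlap much. Linear algebra has been used before to obtain bounds $p(n)\ge dn+1$ from the rational independence of letter frequencies: see the proof of Tijdeman's theorem \cite{Ti99} by Andrieu and Cassaigne in \cite{An26}, and also \cite{BeBe12}. Early repetitions in episturmian words, a family of words of complexity $dn+1$, are studied in \cite{Pe21}.

Theorems \ref{main} and \ref{example} are proved in Sections \ref{sec:3} and \ref{sec:4}. The proof of Theorem \ref{dimone} occupies Sections \ref{sec:5} and \ref{sec:6}. The last section states what remains open.

\section{Auxiliary combinatorial lemmas}\label{sec:2}

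Throughout this section $d\ge1$, the numbers $1,\xi_1,\ldots,\xi_d$ are linearly independent over $\mathbb Q$, and $\bfx$ is the $b$-ary expansion of $\bxi$. The word of length $L$ \emph{at position} $j\ge0$ is $x_{j+1}\ldots x_{j+L}$.

\begin{lemma}\label{dio}
Let $0<\kappa<1/\lambda(\bxi)$. There exists $L_0$ such that, if a word of length $L\ge L_0$ occurs in $\bfx$ at two positions $i<j$, then $j\ge\kappa L$.
\end{lemma}

\begin{proof}
The integer $q=b^j-b^i$ satisfies $0<\|q\bxi\|\le b^{-L}$. If $j<\kappa L$, then $\|q\bxi\|\le q^{-1/\kappa}$. Hence $q$ lies in a finite set, and $L$ is bounded.
\end{proof}

\begin{notation}
For integers $0\le a\le J$, we identify the interval $I=[a,J]$ with the factor $x_{a+1}\ldots x_J$, of length $|I|=J-a$. Let $m\ge0$. A position $j$ with $a\le j\le J-m$ is \emph{$m$-old in $I$} if the word of length $m$ at $j$ also occurs at a position $i$ with $a\le i<j$. Let $R_I(m)$ be the number of $m$-old positions in $I$, and put
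$$
k_I(m)=R_I(m)-R_I(m+1).
$$
Set $v_j=(b^j,\lfloor b^j\bxi\rfloor)\in\mathbb Z^{d+1}$. Let $V_I(m)$ be the $\mathbb Q$-vector space spanned by the differences $v_j-v_i$, where $i$ and $j$ lie in $[a,J-m]$ and carry the same word of length $m$. Let $\rho_I(m)$ be its dimension.
\end{notation}

Note that $R_I(0)=|I|$ and that $\rho_I(m)$ is a non-increasing function of $m$.

\begin{lemma}\label{rank}
For every interval $I$ and every $m\ge0$, we have
$$
0\le k_I(m)-\rho_I(m)\le p(m+1)-p(m)-d .
$$
In particular, $p(n)\ge dn+1$ for every $n$.
\end{lemma}

\begin{proof}
If $|I|\le m$, then $k_I(m)=\rho_I(m)=0$. If $|I|\ge m$, then
$$
k_I(m)=p_I(m+1)-p_I(m)+1,
$$
where $p_I$ counts the distinct factors of $I$. We claim that $k_I(m)-\rho_I(m)$ does not decrease when such an interval is extended by one letter.

Extend $I$ to the right. Its last word of length $m$ is now at some position $j$, and its last word of length $m+1$ is at $j-1$. If the former has no earlier occurrence in $I$, neither has the latter, and both $k_I(m)$ and $V_I(m)$ are unchanged. If the latter has an earlier occurrence, at $i-1$, then $x_i=x_j$ and
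$$
v_j-v_i=b\,(v_{j-1}-v_{i-1}),
$$
so again $k_I(m)$ and $V_I(m)$ are unchanged. In the remaining case, $k_I(m)$ increases by $1$ and $\rho_I(m)$ by at most $1$. An extension to the left is treated in the same way, by reading the displayed identity from right to left. This proves the claim, and the first inequality.

For the second inequality we may therefore take for $I$ a long prefix of $\bfx$. Then $k_I(m)=p(m+1)-p(m)+1$. Some word of length $m$ occurs at a position $i$ and at infinitely many positions $j$, along which $b^{-j}(v_j-v_i)$ tends to $(1,\bxi)$. As this point lies in no rational hyperplane, we have $\rho_I(m)=d+1$ when the prefix is long enough.
\end{proof}

\begin{lemma}\label{overlap}
Let $\kappa$ and $L_0$ be as in Lemma \ref{dio}, and put $K=\kappa+1$. Let $m,y\ge1$ and $a$ be integers with $m-y\ge L_0$ and $0\le a\le\kappa m-Ky$. Let $i(j)$ denote the first position in $\bfx$ of the word of length $m$ at position $j$. Then the set
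$$
\mathcal O=\{\,j\le\kappa m+Ky:\ i(j)<\min\{j,a\}\,\}
$$
has at most $\sigma(\kappa)y+K+1$ elements.
\end{lemma}

\begin{proof}
Split $\mathcal O$ into maximal intervals of integers on which $j-i(j)$ is constant. List them from right to left as $[s_h,t_h]$, for $0\le h<N$, and put $\ell_h=t_h-s_h$. The word of length $m+\ell_h$ at $s_h$ has an earlier occurrence. Thus $s_h\ge\kappa(m+\ell_h)$, that is,
\begin{equation}\label{runlength}
K\ell_h\le t_h-\kappa m .
\end{equation}

Next we show that
\begin{equation}\label{rungap}
s_h-t_{h+1}>y .
\end{equation}
Write $s=s_h$, $t=t_{h+1}$, and suppose that $g=s-t\le y$. The word of length $m-g$ at $s$ occurs at $i(s)$ and at $i(t)+g$. Both positions are less than $a+y\le\kappa(m-g)$, so they coincide, by Lemma \ref{dio}. Hence the word of length $m+g$ at $t$ occurs at $i(t)$, and the word of length $m$ at $t+1$ occurs at $i(t)+1\le i(s)<a$. Since $a\le\kappa m$, this is its first position. Thus $t+1$ belongs to the same interval as $t$, a contradiction.

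Put $\theta=\kappa/K$ and $Z_h=2Ky-\sum_{u<h}(\ell_u+y)$. As $t_0\le\kappa m+Ky$, we deduce from \eqref{rungap} that $t_h-\kappa m\le Z_h-Ky$. With \eqref{runlength}, this gives $N\le K+1$ and $\ell_h+y\le Z_h/K$. The latter inequality means that $Z_{h+1}\ge\theta Z_h$. Consequently,
$$
\sum_{h<N}\ell_h=2Ky-Z_N-Ny\le y\bigl(2K(1-\theta^N)-N\bigr)
=y\sum_{h<N}(2\theta^h-1)\le\sigma(\kappa)y .
$$
Since $\Card\,\mathcal O=N+\sum_{h<N}\ell_h$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:3}

We begin with the constants. Put $\varphi_d=d+1-\sigma(d)$, so that $\varphi_d\le d$. The maximum defining $c_d$ is attained at an integer $r$ nearest to $\varphi_d/2$, whence
\begin{equation}\label{cd}
\frac{\varphi_d^2-1}{8(d+1)}\le c_d\le\frac{\varphi_d^2}{8(d+1)}.
\end{equation}
We have $\varphi_2=5/3$ and $\varphi_3=19/8$, which give $c_2=1/9$ and $c_3=11/64$. A comparison with an integral shows that $\varphi_d/d$ tends to $\log2$, and this gives the limit of $c_d/d$.

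Let $d\ge4$ and $L=\log(1+1/d)$. For some integer $N$ we have
$$
\varphi_d=2(d+1){\rm e}^{-LN}+N-(d+1).
$$
We minimize over real $N$ and use $2/(2d+1)\le L\le1/\sqrt{d(d+1)}$ to get
\begin{align*}
\varphi_d&\ge\frac{1+\log(2(d+1)L)}{L}-(d+1)\\
&\ge\sqrt{d(d+1)}\,\Bigl(1+\log2+\frac1{2(d+1)}\Bigr)-(d+1)\\
&\ge1.693\,(d+0.47)+0.447-(d+1)\ge\frac{2d+1}3 .
\end{align*}
By \eqref{cd}, it follows that $c_d\ge(d^2+d-2)/(18(d+1))\ge d/20$.

We turn to \eqref{maineq}. Let $r$ be as above; it satisfies $1\le r\le(d+1)/2$ and $r<\varphi_d$. If $1/\lambda(\bxi)\le d-c_d$, then \eqref{maineq} follows from $p(n)\ge dn+1$. Otherwise, since $c_d\le d/8$, we have $1/\lambda(\bxi)>7d/8\ge r$. Take $\kappa$ with
$$
r\le\kappa<1/\lambda(\bxi)\le d,
$$
and put $K=\kappa+1$. For a large integer $n$, set
$$
y=\Bigl\lfloor\frac{rn}{2K}\Bigr\rfloor,\quad m=n-y,\quad
a=\lfloor\kappa m-Ky\rfloor,\quad J=\lceil Kn\rceil-1,\quad I=[a,J].
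$$
From $r\le\kappa$ we get $a\ge0$ and $m-y\ge n/K$. Thus Lemma \ref{overlap} applies.

The prefix $[0,J]$ has at least $Kn-m-p(m)$ positions which are $m$-old. Each of them is at most $\kappa m+Ky$, and either belongs to $\mathcal O$ or is $m$-old in $I$. Therefore
\begin{equation}\label{count}
Kn-m-p(m)\le\sigma(\kappa)y+K+1+R_I(m).
\end{equation}
Since $J-n<\kappa n$, Lemma \ref{dio} gives $R_I(n)=0$. By Lemma \ref{rank},
\begin{equation}\label{RI}
R_I(m)=\sum_{l=m}^{n-1}k_I(l)\le S+p(n)-p(m)-dy,
\quad\hbox{where}\quad S=\sum_{l=m}^{n-1}\rho_I(l).
\end{equation}

We claim that $S\le ry+1$. As $\rho_I$ is non-increasing, this is clear if $\rho_I(m)\le r$. If $\rho_I(m)\ge r+1$, then Lemma \ref{rank} yields
$$
(r+1)m+S\le\sum_{l=0}^{n-1}k_I(l)=|I|\le m+2Ky+1\le m+rn+1=(r+1)m+ry+1,
$$
and the claim follows as well.

We insert \eqref{RI} in \eqref{count}. The terms $p(m)$ cancel, and we are left with
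$$
p(n)\ge\kappa n+\bigl(d+1-\sigma(\kappa)-r\bigr)y-K-2 .
$$
Since $\sigma(\kappa)\le\sigma(d)$ and $K\le d+1$, the lower limit of $p(n)/n$ is at least $\kappa+c_d$. It remains to let $\kappa$ tend to $1/\lambda(\bxi)$. \qed

\section{Proof of Theorem \ref{example}}\label{sec:4}

Our vector is a lacunary series with slightly perturbed exponents. The perturbation ensures that certain block Hankel matrices have almost full rank, and this rules out very good approximations. In this section, implied constants depend only on $b$ and $d$.

Put $\omega=2^{1/(2d)}$. By convexity,
\begin{equation}\label{omega}
\frac1{3d}<\frac{\log2}{2d}\le\omega-1\le\frac2d\,(2^{1/4}-1)<\frac2{5d}.
\end{equation}
Let $j_0$ be large. For $j\ge j_0$, let $u_j$ be the largest power of $2$ not exceeding $\omega^j/j$, and put $\tau_j=u_j\lfloor\omega^j/u_j\rfloor$. Thus $\tau_j\sim\omega^j$. Let $g(t)=(1,t,\ldots,t^{d-1})$. Any $d$ distinct vectors of this form are linearly independent. Put $a_j=g(t)$, where $1\le t\le4d$ and $t\equiv j\pmod{4d}$.

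For a large integer $k$, set $h_0=\lceil k^{3/2}\rceil$ and $T_j=\tau_j/2^k$. If $T_j\ge h_0$, then $\omega^j/j\ge2^k$, so $T_j$ is an integer. Let the $z_j$ be indeterminates. Put $f_t=z_ja_j$ if $t=T_j\ge h_0$, and $f_t=0$ for every other positive integer $t$. For $N\ge1$, let $\mathcal M_{k,N}$ be the square matrix, of size $dN$, of the linear map
\begin{equation}\label{Y}
(y_0,\ldots,y_{dN-1})\longmapsto(Y_1,\ldots,Y_N),\qquad Y_w=\sum_{u=0}^{dN-1}y_uf_{u+w}.
\end{equation}

\begin{lemma}\label{corank}
If $k$ is large enough then, for every $N$, the corank of $\mathcal M_{k,N}$ over the field of rational functions in the $z_j$ is at most $h_0$.
\end{lemma}

\begin{proof}
A \emph{state} consists of $d$ distinct vectors among $g(1),\ldots,g(5d)$, carrying positive integer weights $w_1,\ldots,w_d$ with $\max w_i\le2\min w_i$. Let $\phi_1,\ldots,\phi_d$ be the dual basis and $h=w_1+\cdots+w_d$. The matrix of the state has rows $(i,w)$ with $1\le w\le w_i$, columns $u$ with $0\le u<h$, and entries $\phi_i(f_{u+w})$. We start from $g(4d+1),\ldots,g(5d)$, all with weight $N$. The matrix of this state has the same corank as $\mathcal M_{k,N}$.

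As long as $h\ge h_0$, we pass to a new state. Say that $w_1$ is the largest weight, and let $j$ be the least index with $T_j\ge h+w_1/2$. By \eqref{omega} and $h\le dw_1$,
$$
T_j<\Bigl(1+\frac2{5d}\Bigr)\Bigl(h+\frac{w_1}2\Bigr)\le h+w_1 .
$$
We replace the first vector by $a_j$, with the weight $w'=T_j-h$, which lies in $[w_1/2,w_1)$. The new total weight is $h'=T_j-w_1<h$. The value of $T$ chosen at the next step is less than $h'+w_1=T_j$, so the indices $j$ decrease strictly.

We must check that $a_j$ was not already one of the vectors of the state. If it was, it had been introduced with an index $j'\ge j+4d$ and some weight $w''$, and then $T_{j'}\le(2d+1)w''$. All the present weights are at least $w''/2$, so $T_j\ge h+w_1/2\ge(d+2)w''/2$. Hence
$$
\frac{\tau_{j'}}{\tau_j}\le\frac{4d+2}{d+2}<4=\omega^{4d},
$$
which is impossible for $k$ large.

The new dual basis is $\phi_1'=\phi_1/\phi_1(a_j)$ and $\phi_i'=\phi_i-\phi_i(a_j)\phi_1'$ for $i\ge2$. Since $w_i\le w_1$, replacing the $\phi_i$ by the $\phi_i'$ in the old matrix amounts to invertible row operations. After these, $z_j$ appears exactly in the entries of row $(1,w)$ and column $T_j-w$, for $w'<w\le w_1$, and these entries equal $z_j$. Deleting their rows and columns leaves the matrix of the new state. A non-zero minor of the latter is, up to sign, the leading coefficient in $z_j$ of the minor obtained by restoring those rows and columns. Thus the old corank is at most the new one. The process ends with a matrix of size less than $h_0$.
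\end{proof}

We now consider only pairs $(k,N)$ with $k$ large and $k^2\le N\le2(k+1)^2$. For each of them, fix a non-zero minor of $\mathcal M_{k,N}$ of size at least $dN-h_0$. It is a polynomial of degree $O(k^2)$ in the $z_j$ with $k\le j\le4dk$.

Choose $\eps_j$ uniformly in $\{1,\ldots,j^6\}$, independently for $j\ge j_0$. By the Schwartz--Zippel lemma \cite{Sc80}, a non-zero polynomial of degree $D$ vanishes with probability at most $D/s$ when its variables are independent and each is uniform on a set of at least $s$ elements. Hence our minor vanishes at $z_j=b^{\eps_j}$ with probability $O(k^{-4})$. The sum of these probabilities over all pairs converges. By the Borel--Cantelli lemma, we can fix the $\eps_j$ so that only finitely many of the minors vanish. From now on $z_j=b^{\eps_j}$, and we put
$$
t_j=\tau_j-\eps_j,\qquad\bxi=\sum_{j\ge j_0}a_j\,b^{-t_j}.
$$

\smallskip\noindent$\bullet$ \emph{The complexity.}
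The expansion of $\bxi$ consists of zeros, apart from blocks of a fixed length $\ell$ which end at the places $t_j$. There are $4d$ kinds of blocks, so at most $4d(n+\ell)+1$ factors of length $n$ meet at most one block. A factor which meets the blocks $j$ and $j+1$ starts before $t_j$, and $t_{j+1}-t_j\le n+\ell$. By \eqref{omega}, this implies $t_j\le3dn$ for $n$ large. Thus $p(n)\le7dn+O(1)$.

\smallskip\noindent$\bullet$ \emph{The exponent.}
Suppose that $\lambda(\bxi)>1/d$. The ratio of consecutive values of $N2^k$ tends to $1$. Hence there exist $\delta>0$ and infinitely many pairs $(k,N)$ for which, with $G=b^{2^k}$, some positive integer $q$ satisfies
$$
q\le G^{(d-\delta)N},\qquad\|q\bxi\|\le G^{-(1+\delta)N}.
$$
Taking multiples of $qG^{h_0}$, we find at least $G^{\delta N-h_0}-1$ integers $Q$ with
\begin{equation}\label{Q}
0<Q<G^{dN},\qquad G^{h_0}\mid Q,\qquad\|Q\bxi\|\le G^{-N}.
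\end{equation}

We bound their number from above. Write $Q=\sum_{u<dN}y_uG^u$ with $0\le y_u<G$, and define $Y_w$ by \eqref{Y} for every $w\ge1$. The terms of $\bxi$ with $T_j<h_0$ contribute integer vectors to $Q\bxi$. Therefore, modulo $\mathbb Z^d$,
$$
G^{w-1}Q\bxi\equiv G^{-1}\Bigl(Y_w+\sum_uy_u\sum_{t>u+w}f_t\,G^{u+w-t}\Bigr).
$$
Let $1\le w\le N$. The double sum has norm at most $b^{O(k^6)}$. Indeed, for given $u$, an index $j\le4dk$ contributes $O(b^{j^6})$, and a larger index contributes $O(b^{j^6-\tau_j/2})$. Since $\|G^{w-1}Q\bxi\|\le G^{-1}$, the vector $Y_w$ is congruent modulo $G$ to a vector of norm at most $b^{O(k^6)}$. So $(Y_1,\ldots,Y_N)$ takes at most $b^{O(k^8)}$ values modulo $G$.

Fix this value, and fix the digits $y_u$, at most $h_0$ in number, whose columns are not in the chosen minor. The other digits solve a square linear system modulo $G$. Its determinant is a non-zero integer of absolute value at most $b^{O(k^8)}$, and, by the Smith normal form, this absolute value bounds the number of solutions. Thus \eqref{Q} has at most $G^{h_0}b^{O(k^8)}\le G^{h_0+1}$ solutions. As $N\ge k^2$ and $h_0=\lceil k^{3/2}\rceil$, this is a contradiction for $k$ large. \qed

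\section{Auxiliary lemmas on words of low complexity}\label{sec:5}

In this section, $\bfx$ is an infinite word which is not ultimately periodic and satisfies
\begin{equation}\label{low}
\limsup_{n\to+\infty}\frac{p(n)}n<\frac43 .
\end{equation}
A factor is \emph{right special} if it is followed in $\bfx$ by at least two different letters. Its suffixes are then right special, and $p(n+1)-p(n)$ is at least the number of right special factors of length $n$.

We describe $\bfx$ by a sequence of factorizations over two words. This is a translation of the evolution of $\infty$-shaped Rauzy graphs studied in \cite{BKK25}; see also \cite{Ab03,CrPa23}. In addition, we record exactly how the beginning of $\bfx$ fits in each factorization.

\begin{definition}
A \emph{frame} is a factorization $\bfx=\sZ\sY_1\sY_2\ldots$, where each $\sY_i$ is one of two non-empty words $\sA,\sB$, together with a word $\sW$, such that:
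\begin{itemize}
\item[(i)] there are letters $u\ne v$ such that every infinite product of copies of $\sA$ and $\sB$ begins with $\sW u$ if its first term is $\sA$, and with $\sW v$ if it is $\sB$;
\item[(ii)] the last letters of $\sA$ and $\sB$ are different;
\item[(iii)] $\sZ$ ends neither with the word $\sA$ nor with the last letter of $\sB$.
\end{itemize}
Its \emph{code} is the sequence $\sY_1,\sY_2,\ldots$, viewed as a word on two symbols. We let $\sH$ be the longest common suffix of $\sZ$ and $\sA$, and put
$$
A=|\sA|,\quad B=|\sB|,\quad h=|\sH|,\quad n=|\sW|,\quad s=|\sZ|-h,\quad e=s+A+B-n .
$$
\end{definition}

Condition (i) implies $\sA\sB\ne\sB\sA$, hence $n<A+B$ and $e>0$. Condition (iii) gives $h<A$. The code is not ultimately periodic. If $\sX$ is a right special factor of the code, then $\sX\sW$ is right special in $\bfx$.

\begin{lemma}\label{frames}
There exist frames with $n$ arbitrarily large. If $n$ is large enough, we can write $\{\sA,\sB\}=\{\sU,\sV\}$ in such a way that $\sU\sV^k\sU$ occurs in the code for exactly one integer $k\ge1$.
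\end{lemma}

\begin{proof}
By \eqref{low}, there are arbitrarily large $N$ with $p(N+1)=p(N)+1$. There is then a unique right special factor $\sW$ of length $N$, and it has two extensions. It occurs infinitely often, and the letter following one occurrence determines $\bfx$ up to the end of the next one. Cutting $\bfx$ at the positions of $\sW$, we obtain a factorization satisfying (i).

If $\sA$ and $\sB$ end with the same letter $c$, we move it to the front of both, replace $\sW$ by $c\sW$, and replace $\sZ$ by $\sZ\sY_1$ deprived of its last letter. This preserves (i), and it can be done only finitely many times, since $n<A+B$. So we reach (ii). To get (iii), we absorb in the product any final copies of $\sA$ or $\sB$ in $\sZ$, and exchange the two names if necessary.

If the second assertion fails, the code has right special factors $\sA\sB^k$ and $\sB\sA^l$ with $k,l\ge1$. By (ii), $\bfx$ then has two right special factors of each length in $(n,n+A+B]$. Hence
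$$
p(n+A+B+1)\ge n+2+2(A+B)>\tfrac43(n+A+B+1),
$$
which contradicts \eqref{low} for $n$ large.
\end{proof}

Let the code begin with $\sV^a\sU$, where $a\ge0$. The \emph{next frame} is built on the two words $\sU$ and $\sU\sV^k$, with $\sZ'=\sZ\sV^a$ and $\sW'=\sU\sW$. Primes always refer to the next frame, and we put $\Delta=e'-e$. We have $n'=n+|\sU|$ and $\Delta=(a+k-1)|\sV|+h-h'$. By (ii) and (iii), the possible \emph{moves} are as follows.
$$
\begin{array}{c|l|l|l}
\hbox{move}&\hbox{condition}&(A',B',h')&\Delta\\ \hline
\alpha_k&\sV=\sB,\ a=0&(A,\ A+kB,\ h)&(k-1)B\\
\gamma_k&\sV=\sB,\ a=k&(A+kB,\ A,\ h+kB)&(k-1)B\\
\chi&\sV=\sB,\ a\notin\{0,k\}&(A+kB,\ A,\ \min\{a,k\}B)&h+(\max\{a,k\}-1)B\\
\delta_{a,k}&\sV=\sA,\ a<k&(B+kA,\ B,\ h+aA)&(k-1)A\\
\zeta_{a,k}&\sV=\sA,\ a\ge k&(B+kA,\ B,\ kA)&h+(a-1)A
\end{array}
$$
We write $\delta=\delta_{0,1}$ and $\zeta=\zeta_{1,1}$, and we let $\alpha$ and $\gamma$ stand for any $\alpha_k$ and $\gamma_k$. Starting from a frame with $n$ large, we obtain an infinite sequence of frames, along which $n$ tends to infinity. We attach an integer $M$ to each of them, by choosing a large initial value and setting
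$$
M'=\max\{M,n\}+\Delta .
$$

\begin{lemma}\label{peak}
If the initial value of $M$ is large enough, then $3e\le M$ for every frame of the sequence.
\end{lemma}

\begin{proof}
Each move provides $\Delta$ right special factors of $\bfx$, with lengths in $(n,n+\Delta]$, which end with the last letter of $\sV$ followed by $\sW$.

For $\alpha_k$, $\gamma_k$ and $\delta_{a,k}$, they are the suffixes of $\sV^{k-1}\sW$ longer than $\sW$.

For $\zeta_{a,k}$, they are the suffixes of $\sH\sA^{a-1}\sW$ longer than $\sW$. This word occurs at the positions $s$ and $s+A$, followed by different letters.

For $\chi$, put $c=\min\{a,k\}$ and $C=\max\{a,k\}$. We take the suffixes of $\sB^{C-1}\sW$ longer than $\sW$, and the suffixes of $\sH\sB^c\sW$ longer than $\sB^c\sW$. These two families are disjoint, by (ii). The word $\sH\sB^c\sW$ is right special, as one sees by comparing its occurrence at $s$ with one coming from the factor $\sA\sB^k\sA$ of the code.

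Fix a frame of the sequence. The factors provided by the earlier moves have length at most $M$. They are pairwise distinct, by (ii) and because $\sW'=\sU\sW$. For the same reason, none of them is a suffix of $\sX\sW$, where $\sX$ is a long right special factor of the present code. Consequently,
$$
p(M+1)\ge M+2+e-e_0,
$$
where $e_0$ is the initial value of $e$. We conclude by \eqref{low}.
\end{proof}

We call a frame \emph{calm} if $M\le n$. Applying Lemma \ref{peak} to the next frame, we see that a calm frame satisfies
\begin{equation}\label{calm}
3e+2\Delta\le n<A+B .
\end{equation}

\begin{lemma}\label{noncalm}
The sequence contains a calm frame. From that frame on, the moves $\alpha$ and $\gamma$ produce calm frames, and every frame which is not calm satisfies
\begin{equation}\label{pend}
2(e+\Delta)\le h+B\le A
\end{equation}
and is followed by a move $\alpha$, $\gamma$ or $\delta$.
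\end{lemma}

\begin{proof}
If no frame is calm, then $M-e$ is constant. Lemma \ref{peak} then shows that $M$ is bounded, which contradicts $M>n$.

We prove by induction that, after a calm frame, each frame which is not calm satisfies
\begin{equation}\label{ind}
M-e\le\min\{n,h+B\},\qquad h+B\le A,\qquad e>B .
\end{equation}
A calm frame is followed by a calm one unless $\Delta>|\sU|$. By \eqref{calm}, this forces $0<\Delta<|\sV|$, so the move is $\zeta$ and $h>B$. Then $e'=e+h>B'$ and $M'-e'\le n<h'+B'=A'$, and \eqref{ind} holds for the next frame.

Consider now a frame which is not calm and satisfies \eqref{ind}. Lemma \ref{peak} gives $3(e+\Delta)\le M+\Delta$, whence \eqref{pend}. As $e>B$, we get $\Delta<h<A$, and the move is $\alpha$, $\gamma$ or $\delta$. The move $\delta$ preserves \eqref{ind}. For the other two, we have $M'=(M-e)+(e+\Delta)\le n+A=n'$.
\end{proof}

\section{Proof of Theorem \ref{dimone}}\label{sec:6}

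Suppose that $\mu(\xi)<7/3$ and that the expansion $\bfx$ of $\xi$ satisfies \eqref{low}. Then Lemma \ref{dio} holds for some $\kappa>3/4$. We use the sequence of frames of Section \ref{sec:5}, from which we freely discard finitely many terms.

If the code begins with $\sA$, then $\sH\sW$ occurs at $s$ and $s+A$. If it begins with $\sB^m$, where $m\ge1$, then $\sB^{m-1}\sW$ occurs at $s+h$ and $s+h+B$. If it begins with $\sB\sA$, then $\sH\sW$ occurs at $s$ and $s+A+B$. Since $s=e+n-A-B$, the inequality $4j\ge3L$ of Lemma \ref{dio} gives, in these three respective cases,
\begin{equation}\label{three}
4e+n\ge3h+4B,\qquad4e+n\ge4(A-h)+3(m-1)B,\qquad4e+n\ge3h .
\end{equation}
In particular,
\begin{align}
4e&\ge3h+3B-A&&\hbox{if the code begins with $\sA$,}\label{A}\\
4e&\ge3A-4h+(3m-4)B&&\hbox{if the code begins with $\sB^m$.}\label{B}
\end{align}
The code begins with $\sA$ before a move $\alpha$ or $\zeta$, with $\sB^k\sA$ before $\gamma_k$, and with $\sB$ before $\delta$ or $\chi$. The move $\delta$ lowers by one the number of initial symbols $\sB$, so it cannot be repeated for ever. Note also that, by \eqref{calm},
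\begin{equation}\label{after}
3e'\le A+kB\quad\hbox{when $\alpha_k$ or $\gamma_k$ is applied to a calm frame.}
\end{equation}

\medskip\noindent$\bullet$ \emph{Step 1: only the moves $\alpha,\gamma,\delta,\zeta$ occur.}

By Lemma \ref{noncalm}, we need only consider calm frames. For $\chi$ we have $\Delta\ge h+B$, and \eqref{calm} and \eqref{B} give $4h\ge5A+B$, which is absurd. If $A>B$, then $\Delta<A$, so a move with $\sV=\sA$ is $\delta$ or $\zeta$.

A frame with $A\le B$ can only be produced by $\alpha$. Let us then apply $\alpha$ to a frame. By \eqref{after} or \eqref{pend}, we have $2e'<B'$. Since $A'<B'$, it follows from \eqref{A} that
\begin{equation}\label{startB}
\hbox{after a move $\alpha$, the code begins with the symbol $\sB$.}
\end{equation}
It remains to exclude that the following move is $\delta_{0,k}$ with $k\ge2$. If it is, then \eqref{calm} gives $3e'+2A\le n+A$, so $3e'<B$. Hence $\Delta=0$, $e'=e$ and $B'=A+B$. Inequality \eqref{A} for the first frame gives $A\ge3h+5B/3$. Inequality \eqref{B} for the second one then gives $4e\ge2A-4h-B\ge7B/3$, a contradiction.

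\medskip\noindent$\bullet$ \emph{Step 2: a condition for reaching a code which begins with $\sA$.}

Consider a frame with $A\le h+B$. This holds after each of the moves $\alpha,\gamma,\zeta$. Suppose that $r\ge0$ moves $\delta$ lead from it to a frame whose code begins with $\sA$. We claim that
\begin{equation}\label{star}
16e\ge5(h+B).
\end{equation}
These moves do not change $e$, $h$ or $B$, and they replace $A$ by $A^*=A+rB$. By \eqref{A},
\begin{equation}\label{starA}
4e\ge3h+3B-A^*.
\end{equation}
If $r=0$, this gives $4e\ge2(h+B)$. If $r\ge1$, we apply \eqref{B} just before the last $\delta$ and get
\begin{equation}\label{starB}
4e\ge3A^*-4h-4B .
\end{equation}
Adding three times \eqref{starA} to \eqref{starB}, we obtain \eqref{star}.

\medskip\noindent$\bullet$ \emph{Step 3: after a move $\gamma$, inequality \eqref{star} fails.}

For $\alpha_k$ and $\gamma_k$, we have $h'+B'=h+A+kB$. If one of them is applied to a frame which is not calm, then \eqref{pend} gives
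\begin{equation}\label{nc}
16e'\le8(h+B)\le4(h+A+B)<5(h'+B').
\end{equation}
If $\gamma_k$ with $k\ge2$ is applied to a calm frame, then \eqref{calm} and \eqref{B} with $m=k$ give
\begin{equation}\label{ratio}
12h\ge5A+(17k-24)B\ge5(A+kB).
\end{equation}
With \eqref{after}, this implies again that $16e'<5(h'+B')$.

For $\gamma_1$ we have $e'=e$, and it is enough to show that all but finitely many frames satisfy
\begin{equation}\label{inv}
16e<5(h+A+B).
\end{equation}
This holds after the moves just considered. If $\zeta$ is applied, the frame is calm, so $2e'<A+B$, while $h'+A'+B'=2(A+B)$. If $\alpha$ is applied to a calm frame, then \eqref{A} and \eqref{calm} give $5B+8\Delta\le7A$. Hence $B'\le12A/5$ and, by \eqref{after}, $16e'\le16B'/3<5(A'+B')$.

Thus \eqref{inv} holds after every move other than $\delta$ and $\gamma_1$. These two moves leave $e$ unchanged and increase $h+A+B$. So \eqref{inv} holds from some point on.

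\medskip\noindent$\bullet$ \emph{Step 4: moves $\gamma$ occur infinitely often.}

Assume, on the contrary, that only $\alpha,\delta,\zeta$ occur. Then Step 2 applies to every frame produced by $\alpha$ or $\zeta$.

Suppose that $\alpha$ is applied to a frame. By \eqref{star} and \eqref{nc}, this frame is calm. So $3e'\le B'$, and \eqref{star} gives $15h\le B'$. By \eqref{startB}, there follow $r\ge1$ moves $\delta$, which lead to a frame with parameters $(A^*,B',h)$ whose code begins with $\sA$. Inequality \eqref{starB} gives
$$
3A^*\le4e'+4h+4B'<6B' .
$$
Thus $A^*<2B'$, $r=1$ and $A^*=A+B'$. Now \eqref{starA} gives $3A\ge2B'\ge2(A+B)$. We have shown that $\alpha$ can only be applied when $A\ge2B$.

Since $A^*<2B'$, the next move is therefore $\zeta$. In the frame it produces, $e$ takes the value $e'+h\le2B'/5$, and $h+B$ takes the value $A^*+B'>2B'$. This contradicts \eqref{star}.

Consequently, only $\delta$ and $\zeta$ occur. Then $B$ is constant, $A$ tends to infinity, and $\zeta$ occurs infinitely often. A frame to which $\zeta$ is applied is calm, and satisfies
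$$
3e+2h\le A+B,\qquad4e\ge3h+3B-A,\qquad4e\ge3A-4h-4B .
$$
The last inequality comes from \eqref{B} if the preceding move is $\delta$. It is trivial if the preceding move is $\zeta$, since then $h+B=A$. We deduce that $17h\le7A-5B$ and $4h\ge5A-16B$, whence $57A\le252B$, a contradiction.

\medskip\noindent$\bullet$ \emph{Step 5: conclusion.}

By Steps 2 and 3, the first move other than $\delta$ after a move $\gamma$ is again a move $\gamma$. In view of Step 4, we may thus assume that only $\gamma$ and $\delta$ occur. Then all the frames are calm and satisfy $A>B$, and $s$ is constant. Since $\kappa>3/4$, the inequalities \eqref{three} remain true, for $n$ large, when $e$ is replaced by
$$
f=e-s=A+B-n .
$$
Put $D=A-h$. It is unchanged by $\gamma$, and $\delta$ increases it by $B$. By \eqref{after} and \eqref{ratio}, a frame produced by $\gamma$ satisfies
$$
3f\le A,\qquad D\le B<A\le12B/5 .
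$$
Let its code begin with $\sB^m\sA$, where $m\ge1$. From \eqref{three} we get
\begin{equation}\label{last}
3f\ge4D-A+(3m-4)B,\qquad\hbox{and}\qquad3f\ge2A-B-3D\quad\hbox{if $m=1$.}
\end{equation}
The first inequality excludes $m\ge3$. If $m=1$, the next move is $\gamma_1$. If $m=2$, there follows either $\gamma_2$, or $\delta$ and then $\gamma_1$.

Suppose that $\delta$ and $\gamma_1$ follow. They leave $f$ unchanged, and turn $(A,B,D)$ into $(A+2B,A+B,D+B)$. For this frame, $m=2$ would give $3f\ge A+4B$. So $m=1$, and $\gamma_1$ leads to $(2A+3B,A+2B,D+B)$. There, \eqref{last} gives $3f\ge5B$ if $m=2$, and $3f\ge3A+B-3D$ if $m=1$. Both contradict $3f\le A$.

Hence only $\gamma_1$ and $\gamma_2$ occur, and $D$ is constant. By \eqref{last}, the move $\gamma_1$ requires $A-B\le3D$. But $A-B$ is at least the preceding value of $B$, which tends to infinity. So eventually every move is $\gamma_2$. A frame produced by $\gamma_2$ satisfies $f\ge(A-B)/2$. On the other hand, a frame to which $\gamma_2$ is applied satisfies $3f+2B\le n=A+B-f$, by \eqref{calm}, that is, $f\le(A-B)/4$. Since $A>B$, this is a contradiction, and Theorem \ref{dimone} is proved. \qed

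\section{Final discussion}\label{disc}

Let $C_d$ be the infimum of the lower limit of $p(n,\bxi,b)/n$ over the vectors $\bxi$ in $\mathbb R^d$ with $\lambda(\bxi)=1/d$. Theorems \ref{main} and \ref{example} give
$$
\frac d{20}\le C_d-d\le6d,\qquad d\ge2,
$$
and the same bounds hold with the upper limit in place of the lower limit. This determines the order of magnitude of $C_d-d$, but not its value. We do not know whether $C_d/d$ converges.

For $d=1$, we have not improved \eqref{BKinf}, and we do not claim that the constants $4/3$ and $7/3$ in Theorem \ref{dimone} are optimal. There is, however, limited room for increasing $7/3$. Indeed, by \cite{BuKim19}, some real number with $p(n)=n+1$ for all $n$ has irrationality exponent $5/3+4\sqrt{10}/15=2.5099\ldots$

Finally, the exponents enter Theorems \ref{main} and \ref{dimone} only through Lemma \ref{dio}, which involves denominators of the form $b^j-b^i$. In terms of the exponent of repetition of \cite{BuKim19}, Sections \ref{sec:5} and \ref{sec:6} show that ${\rm rep}(\bfx)\le7/4$ for every word $\bfx$ which is not ultimately periodic and satisfies \eqref{low}.

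\end{document}
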